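\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\xb}{\bar x}
\newcommand{\pT}{\boldsymbol{p}_T}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Leading-twist $T$-odd TMD gluon distributions\\ to all orders in spectator rescattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectator-model calculations of $T$-odd gluon TMDs have so far truncated the gauge link at one exchanged gluon. We sum the elastic eikonal rescattering off the spectator to all orders, for $f$-type and $d$-type links and with Dirac and Pauli couplings at every vertex. The resulting eight leading-twist TMDs satisfy all positivity bounds at every transverse momentum and leave the fitted collinear densities unchanged. At fixed spectator mass they obey two exact sum rules. For Coulomb exchange we obtain them in closed form. With the Dirac vertex and $\alpha_s=1/3$, the higher orders reduce the Sivers and linearity functions at $\pT=0$ by $42\%$.
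\end{abstract}

\noindent\textbf{Keywords:} gluon TMDs, gauge links, spectator model, positivity, QCD

\section{Introduction}

Transverse-momentum-dependent (TMD) distributions describe how the motion of a parton is correlated with its own spin and with that of the nucleon. Eight gluon TMDs appear at leading twist~\cite{MR,MMG}. Four of them are $T$-odd: the Sivers function $f_{1T}^{\perp}$, the linearity $h_1$, and the functions $h_{1L}^{\perp}$ and $h_{1T}^{\perp}$. Data constrain them very little, so estimates of gluon-induced single-spin asymmetries rely on models.

The $T$-odd functions are generated by the gauge link~\cite{BHS,Collins} and therefore depend on the process. The gluon correlator contains two staple links. The choices $[\pm,\pm]$ define the $f$-type (Weizs\"acker--Williams) TMDs, and $[\pm,\mp]$ the $d$-type (dipole) ones~\cite{BMP,DMXY}.

A spectator model for the $T$-even gluon TMDs was built and fitted to collinear densities in Ref.~\cite{BCRT}. Bacchetta, Celiberto and Radici~\cite{BCR22} added one exchanged gluon and obtained the $f$-type Sivers and linearity functions with a simplified vertex (see also Ref.~\cite{LuMa}). They later computed all four $T$-odd functions with the full vertex~\cite{BCR24}, finding $d$-type functions equal to $5/9$ of the $f$-type ones for equal couplings. To our knowledge this is the most complete calculation available, and it is still of first order in the link. Lyubovitskij and Schmidt~\cite{LS} parametrized the rescattering by unknown functions. They gave a quadratic sum rule for the $T$-even gluon TMDs and conjectured two more, of orders $\alpha_s$ and $\alpha_s^2$, involving the $T$-odd ones.

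The first-order truncation has two drawbacks. The expansion parameter for a gluon is $3\alpha_s$, which is close to one at the model scale. Moreover, combining tree-level $T$-even functions with first-order $T$-odd ones is known to break positivity~\cite{BCR08,PS}. For quarks, Gamberg and Schlegel~\cite{GS} included multiple eikonal exchanges through a lensing function. Rothstein and Stewart~\cite{RS} showed that ladders of Glauber gluons between an active parton and a spectator sum to a phase in impact-parameter space. The description of rescattering by complex light-front wave functions was developed in Ref.~\cite{BPXY}.

In this work we use these ideas to sum the rescattering in the gluon spectator model to all orders. The main results are Eq.~\eqref{eq:master}, which gives all eight TMDs for the four links and for any exchange potential, and its closed form~\eqref{eq:closed} for Coulomb exchange. They are exact under the model assumptions (i)--(iii) of Sec.~\ref{sec:links}, which extend those of the one-gluon calculation to every exchange.

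\section{$T$-odd gluon TMDs to all orders in a spectator model}

\subsection{Vertex and partial waves}

A nucleon of mass $M$ and momentum $P$ emits a gluon of momentum $p$, with longitudinal fraction $x$ and transverse momentum $\pT=k(\cos\theta,\sin\theta)$. The remnant is an on-shell, color-octet, spin-$1/2$ spectator of mass $M_X$. The vertex is~\cite{BCRT}
\begin{equation}
{\cal G}^\mu=\tau_1\gamma^\mu+\tau_2\,\frac{i\sigma^{\mu\nu}p_\nu}{2M}\,,\qquad
\frac{\tau_{1,2}}{p^2}=\frac{\kappa_{1,2}}{(p^2-\Lambda_X^2)^2}=\frac{\kappa_{1,2}\,\xb^2}{(k^2+L^2)^2}\,,
\end{equation}
with $\xb=1-x$ and $L^2=xM_X^2+\xb\Lambda_X^2-x\xb M^2$. Reference~\cite{BCR22} sets $\kappa_2=0$. Each TMD is finally integrated over $M_X\ge M$ with a spectral function $\rho(M_X)\ge0$. Our formulas refer to fixed $M_X$ unless stated otherwise. We abbreviate
\[
m=M_X-\xb M\,,\qquad \kappa=\kappa_1-\kappa_2\frac{M+M_X}{2M}\,,\qquad N=\frac{\xb^2}{(2\pi)^3x}\,.
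\]

The tree amplitude is $\bar u\,\epsilon^*\!\cdot{\cal G}\,U/p^2$, where $\epsilon^+=\epsilon\cdot p=0$ and $\boldsymbol\epsilon_T$ is one of $\boldsymbol e_\pm=(1,\pm i)/\sqrt2$. By the Gordon identity it equals
\[
\frac{\xb^2}{(k^2+L^2)^2}\left[\kappa\;\bar u\,\epsilon^*\!\cdot\gamma\,U+\kappa_2\,\frac{\boldsymbol\epsilon_T^*\cdot\pT}{xM}\,\bar uU\right].
\]
For the light-front spinors of Ref.~\cite{LB},
\begin{align*}
\sqrt{\xb}\;\bar u_\up\,\epsilon^*\!\cdot\gamma\,U_\up&=\boldsymbol\epsilon_T^*\cdot\Big(\frac{2\xb}{x}\pT+\sqrt2\,ke^{-i\theta}\boldsymbol e_+\Big),&
\sqrt{\xb}\;\bar u_\up U_\up&=M_X+\xb M,\\
\sqrt{\xb}\;\bar u_\dn\,\epsilon^*\!\cdot\gamma\,U_\up&=-\sqrt2\,m\,\boldsymbol\epsilon_T^*\cdot\boldsymbol e_+\,,&
\sqrt{\xb}\;\bar u_\dn U_\up&=ke^{i\theta}.
\end{align*}
Reversing both fermion helicities replaces $\boldsymbol e_+\to\boldsymbol e_-$ and $e^{\pm i\theta}\to e^{\mp i\theta}$, and changes the sign of the second line. After removing a common factor $\sqrt2\,\xb^{3/2}/x$, the amplitudes $\Psi_{\lambda s}$ for gluon helicity $\lambda$ and spectator helicity $s$ are
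\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
(\lambda,s)&(+,\up)&(+,\dn)&(-,\up)&(-,\dn)\\ \hline
\text{nucleon }\up&\psi_{-1}e^{-i\theta}&\psi_0&\psi_1e^{i\theta}&\psi_2e^{2i\theta}\\
\text{nucleon }\dn&-\psi_2e^{-2i\theta}&\psi_1e^{-i\theta}&-\psi_0&\psi_{-1}e^{i\theta}
\end{array}
\end{equation}
At tree level the partial waves $\psi_\ell(k)$ take the real values
\begin{gather}
\varphi_{\pm1}=\frac{c_{\pm1}k}{(k^2+L^2)^2}\,,\qquad
\varphi_0=\frac{c_0+c_2k^2}{(k^2+L^2)^2}\,,\qquad
\varphi_2=\frac{c_2k^2}{(k^2+L^2)^2}\,,\label{eq:tree}\\
c_{-1}=\kappa_1-\frac{x\kappa_2}{2}\,,\qquad c_1=c_{-1}-x\kappa\,,\qquad c_0=-xm\kappa\,,\qquad c_2=\frac{\kappa_2}{2M}\,.\nonumber
\end{gather}

We denote by a hat a TMD multiplied by its kinematic weight. The weights are $k/M$ for $f_{1T}^\perp$ and $g_{1T}$, $k^2/2M^2$ for $h_1^\perp$ and $h_{1L}^\perp$, $k/2M$ for $h_1$, and $k^3/4M^3$ for $h_{1T}^\perp$. For $\theta=0$ and nucleon spin $(S_T\cos\theta_S,S_T\sin\theta_S,S_L)$, our conventions are
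\begin{align*}
N\sum_s\big(|\Psi_{+s}|^2+|\Psi_{-s}|^2\big)&=f_1-S_T\sin\theta_S\,\hat f_{1T}^\perp\,,\\
N\sum_s\big(|\Psi_{+s}|^2-|\Psi_{-s}|^2\big)&=S_L\,g_1+S_T\cos\theta_S\,\hat g_{1T}\,,\\
2N\sum_s\Psi_{+s}^*\Psi_{-s}&=\hat h_1^\perp+iS_L\hat h_{1L}^\perp+iS_T\big(e^{i\theta_S}\hat h_1+e^{-i\theta_S}\hat h_{1T}^\perp\big).
\end{align*}
We insert the two rows of~\eqref{eq:table} for $S_L=\pm1$, and the combination $(\up+\,e^{i\theta_S}\!\dn)/\sqrt2$ for $S_T=1$. For arbitrary complex $\psi_\ell$ this gives
\begin{equation}\label{eq:overlap}
\begin{aligned}
f_1+g_1&=2N\big(|\psi_{-1}|^2+|\psi_0|^2\big),&
f_1-g_1&=2N\big(|\psi_1|^2+|\psi_2|^2\big),\\
\hat g_{1T}+i\hat f_{1T}^\perp&=2N\big(\psi_1\psi_0^*-\psi_2\psi_{-1}^*\big),&
\hat h_1&=2N\im(\psi_{-1}\psi_0^*),\\
\hat h_1^\perp+i\hat h_{1L}^\perp&=2N\big(\psi_1\psi_{-1}^*+\psi_2\psi_0^*\big),\qquad&
\hat h_{1T}^\perp&=2N\im(\psi_2\psi_1^*).
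\end{aligned}
\end{equation}
With $\psi_\ell=\varphi_\ell$ one recovers the full-vertex $f_1$, $g_{1T}$ and $h_1^\perp$ in Eqs.~(12), (14) and (15) of Ref.~\cite{BCRT}, including their normalization. It remains to find how the links change the four waves.

\subsection{Summing the gauge links}\label{sec:links}

We work in a covariant gauge, where the transverse links at infinity can be omitted. By cyclicity of the color trace, the correlator with links $[\eta,\eta']$, $\eta,\eta'=\pm$, is the Fourier transform of $\langle P|{\rm Tr}\,O^{j\dagger}(0)\,O^i(\xi)|P\rangle$, where
\begin{equation}
O^i=W_\eta\,F^{+i}\,W_{\eta'}^\dagger\,,\qquad
W_\eta={\cal P}\exp\Big[-ig_s\int_{z_0}^{\eta\infty}\!dz\,A^+(z)\Big].
\end{equation}
Here $A^+=A^{+a}t^a$ is in the fundamental representation, $z$ runs along the lightlike line, and $F^{+i}$ sits at $z_0$. We need the amplitude for $O^i$ to turn the nucleon into the spectator. Three assumptions define the model.
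\begin{enumerate}
\item[(i)] \emph{Elastic rescattering.} The fields act on the nucleon in order, from $F^{+i}$ outwards along each line. The only state kept after each of them is the spectator.
\item[(ii)] \emph{Eikonal coupling.} Between spectator states of colors $c$ and $b$, the field is a potential,
\begin{equation}\label{eq:pot}
\langle b|\,g_sA^{+a}\,|c\rangle=-if^{abc}\,V_f(z,\boldsymbol r)-d^{abc}\,V_d(z,\boldsymbol r)\,,
\end{equation}
where $(z,\boldsymbol r)$ is measured from the position of the spectator.
\item[(iii)] \emph{Pole prescription.} The principal-value parts of the eikonal propagators, which do not depend on the link, are counted as part of the fitted vertex.
\end{enumerate}
For one gluon these assumptions amount to cutting the eikonal and spectator propagators, as in Ref.~\cite{BCR24}, and Eq.~\eqref{eq:pot} has the two color structures used there.

The potentials are Hermitian matrices in the spectator spin. Invariance under rotations about the $z$ axis, and under reflection in the plane of $\hat{\boldsymbol z}$ and $\boldsymbol r$, leaves only two structures: the unit matrix and $\Sigma=\boldsymbol\sigma\cdot(\hat{\boldsymbol z}\times\hat{\boldsymbol r})$. They correspond to the Dirac and Pauli couplings of the exchanged gluon. Their coefficients may be any real functions of $z$ and $r=|\boldsymbol r|$ that are integrable in $z$.

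The field $F^{+i}$ leaves the color structure ${\cal S}=\sum_c t^c|c\rangle$. A field from $W_\eta$ multiplies this matrix from the left, and one from $W_{\eta'}^\dagger$ multiplies it from the right. Using $f^{abc}t^at^b=\frac{3i}{2}t^c$ and $d^{abc}t^at^b=\frac56t^c$ in Eq.~\eqref{eq:pot}, we find
\begin{equation}\label{eq:eigen}
\text{left: }\ {\cal S}\to V_L\,{\cal S}\,,\qquad
\text{right: }\ {\cal S}\to V_R\,{\cal S}\,,\qquad
V_{L,R}=\mp\tfrac32V_f-\tfrac56V_d\,.
\end{equation}
Each exchange therefore reproduces the same color structure, whatever the directions of the two lines. By induction, a term with $n$ fields on the left and $n'$ on the right gives $n$ factors $V_L$ and $n'$ factors $V_R$. All are evaluated at the same $\boldsymbol r$, so they are combinations of $1$ and the same $\Sigma$, and they commute. The result is thus independent of how the two lines are interleaved. The ordered integrals give $1/(n!\,n'!)$ times unordered ones, and the series sums to
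\[
\exp\Big[-i\int_{z_0}^{\eta\infty}\!dz\,V_L+i\int_{z_0}^{\eta'\infty}\!dz\,V_R\Big].
\]
Now write $\int_{z_0}^{\eta\infty}dz=\frac12\int_{-\infty}^{\infty}dz\,[\eta+{\rm sgn}(z-z_0)]$. The sign functions contribute the phase $\frac32\int dz\,{\rm sgn}(z-z_0)V_f$ for every link. This is the principal-value term removed by (iii). What remains is a factor $e^{i\Omega}$ that does not depend on $z_0$, and so does not change $x$:
\begin{equation}\label{eq:Omega}
\Omega^{[\pm,\pm]}=\pm\frac32\int_{-\infty}^\infty\!dz\,V_f\,,\qquad
\Omega^{[\pm,\mp]}=\pm\frac56\int_{-\infty}^\infty\!dz\,V_d\,.
\end{equation}
For each link we write $\Omega=\chi(r)+\omega(r)\,\Sigma$.

Assumption (i) is compatible with the links being true SU(3) matrices built from commuting fields. For spin-independent exchange, represent the spectator colors by the functions $|c\rangle={\rm Tr}(t^c\,uEu^\dagger)$ of $u\in{\rm SU}(3)$, where the only nonzero entry of $E$ is $E_{12}=1$. Take $g_sA^+=u\,{\rm diag}(V_L,V_R,-V_L-V_R)\,u^\dagger$. Then ${\cal S}=\frac12uEu^\dagger$, and Eq.~\eqref{eq:eigen} holds with no truncation.

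The variable $\boldsymbol r$ is conjugate to $\pT$. The Fourier transform of $\varphi_\ell(k)e^{i\ell\theta}$ is $i^{|\ell|}\tilde\varphi_\ell(r)e^{i\ell\theta_r}$, where $\tilde\varphi_\ell=\int_0^\infty dk\,kJ_{|\ell|}(kr)\varphi_\ell$. Formula 6.565.4 of Ref.~\cite{GR} reads
\begin{equation}\label{eq:hankel}
\int_0^\infty\!dk\,\frac{k^{j+1}J_j(kr)}{(k^2+L^2)^n}=\frac{L^{j-n+1}r^{n-1}}{2^{n-1}(n-1)!}\,K_{j-n+1}(Lr)\,,\qquad 0\le j<2n-\tfrac12\,.
\end{equation}
With $K_j\equiv K_j(Lr)$, it gives
\begin{equation}\label{eq:rwaves}
\tilde\varphi_{\pm1}=\frac{c_{\pm1}}2\,rK_0\,,\qquad
\tilde\varphi_0=\frac{c_0-c_2L^2}{2L}\,rK_1+c_2K_0\,,\qquad
\tilde\varphi_2=\frac{c_2L}{2}\,rK_1\,.
\end{equation}
We apply $e^{i\Omega}=e^{i\chi}(\cos\omega+i\Sigma\sin\omega)$, using $i\Sigma|\!\up\rangle=-e^{i\theta_r}|\!\dn\rangle$ and $i\Sigma|\!\dn\rangle=e^{-i\theta_r}|\!\up\rangle$, and transform back. Both rows of~\eqref{eq:table} keep their form, with
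\begin{equation}\label{eq:master}
\boxed{\;
\begin{aligned}
\psi_{-1}&=\int_0^\infty\!dr\,rJ_1(kr)\,e^{i\chi}\,\big(\tilde\varphi_{-1}\cos\omega-i\tilde\varphi_0\sin\omega\big),\\
\psi_{0}&=\int_0^\infty\!dr\,rJ_0(kr)\,e^{i\chi}\,\big(\tilde\varphi_{0}\cos\omega-i\tilde\varphi_{-1}\sin\omega\big),\\
\psi_{1}&=\int_0^\infty\!dr\,rJ_1(kr)\,e^{i\chi}\,\big(\tilde\varphi_{1}\cos\omega+i\tilde\varphi_2\sin\omega\big),\\
\psi_{2}&=\int_0^\infty\!dr\,rJ_2(kr)\,e^{i\chi}\,\big(\tilde\varphi_{2}\cos\omega+i\tilde\varphi_1\sin\omega\big).
\end{aligned}\;}
\end{equation}
Together with Eqs.~\eqref{eq:overlap} and~\eqref{eq:Omega}, this determines all eight TMDs for the four links. The integrals converge absolutely at any coupling. Since $|J_j(kr)|\le(kr/2)^j/j!$, we also have $\psi_\ell=O(k^{|\ell|})$. Hence every TMD is bounded as $k\to0$, and the $1/k$ singularity left open in Ref.~\cite{BCR22} does not occur.

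\subsection{Modified universality, positivity and sum rules}

\paragraph{Link dependence.}
Reversing both links sends $\Omega\to-\Omega$ and so $\psi_\ell\to\psi_\ell^*$. By Eq.~\eqref{eq:overlap}, the $T$-even functions are unchanged and the $T$-odd ones change sign, as time reversal requires. Equation~\eqref{eq:Omega} also shows that, for any TMD $F$,
\begin{equation}\label{eq:fd}
F^{[+,-]}=F^{[+,+]}\Big|_{V_f\,\to\,\frac59V_d}\,.
\end{equation}
For $V_d=V_f$, the factor $5/9$ of Ref.~\cite{BCR24} thus rescales the phase, and it rescales the $T$-odd functions only at first order. For a minimally coupled octet, $V_d=0$, the $d$-type TMDs keep their tree-level values to all orders.

\paragraph{Collinear densities.}
At each $r$, Eq.~\eqref{eq:master} acts unitarily on $(\tilde\varphi_{-1},\tilde\varphi_0)$ and on $(\tilde\varphi_1,\tilde\varphi_2)$. By Parseval's identity, $\int d^2\pT\,(f_1\pm g_1)$ equal their tree-level values for every link. The parameters fitted to these integrals in Ref.~\cite{BCRT} therefore apply unchanged.

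\paragraph{Positivity.}
The positivity bounds state that the $4\times4$ matrix of the correlator in nucleon and gluon helicity is positive semidefinite~\cite{MR}. Here it is $N$ times the Gram matrix of four vectors in spectator-spin space. At $\theta=0$ these are $(\psi_{-1},\psi_0)$, $(-\psi_0,\psi_{-1})$, $(\psi_1,\psi_2)$ and $(-\psi_2,\psi_1)$. All bounds therefore hold for every $x$, $k$ and link, and they survive the integration over $\rho\ge0$.

Combine the first vector with $\pm i$ times the second, and the third with $\pm i$ times the fourth, dividing by $\sqrt2$. This unitary change of basis splits the matrix into two blocks $Nv_\pm v_\pm^\dagger$, where
\[
v_\pm=(X_\pm,Y_\pm)^T,\qquad X_\pm=\psi_{-1}\mp i\psi_0\,,\qquad Y_\pm=\psi_1\mp i\psi_2\,.
\]
This form shows why the one-gluon truncation fails. If $v^{(0)}$ and $v^{(1)}$ are the first two orders of $v_\pm$, the truncation keeps $v^{(0)}v^{(0)\dagger}+v^{(1)}v^{(0)\dagger}+v^{(0)}v^{(1)\dagger}$. The determinant of this matrix is $-|\det(v^{(0)},v^{(1)})|^2$. At fixed $M_X$ it has a negative eigenvalue wherever the two vectors are linearly independent.

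\paragraph{Sum rules.}
From Eq.~\eqref{eq:overlap},
\begin{align*}
N\big(|X_\pm|^2+|Y_\pm|^2\big)&=f_1\mp(\hat h_1-\hat h_{1T}^\perp),\\
N\big(|X_\pm|^2-|Y_\pm|^2\big)&=g_1\mp(\hat h_1+\hat h_{1T}^\perp),\\
2NX_\pm^*Y_\pm&=(\hat h_1^\perp\mp\hat f_{1T}^\perp)+i(\hat h_{1L}^\perp\pm\hat g_{1T}).
\end{align*}
The square of the first line equals the square of the second plus the squared modulus of the third. Adding and subtracting this identity for the two signs, we obtain
\begin{equation}\label{eq:sum}
\begin{gathered}
f_1^2=g_1^2+\hat g_{1T}^2+(\hat h_1^\perp)^2+(\hat f_{1T}^\perp)^2+(\hat h_{1L}^\perp)^2+4\hat h_1\hat h_{1T}^\perp\,,\\
(f_1-g_1)\,\hat h_1-(f_1+g_1)\,\hat h_{1T}^\perp=\hat h_1^\perp\hat f_{1T}^\perp-\hat g_{1T}\hat h_{1L}^\perp\,.
\end{gathered}
\end{equation}
At tree level the first relation is the $T$-even sum rule of Ref.~\cite{LS}. Equations~\eqref{eq:sum} extend it to the $T$-odd sector and to all orders.

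For spin-independent exchange ($\omega=0$), Eq.~\eqref{eq:master} gives $c_{-1}\psi_1=c_1\psi_{-1}$. This adds a linear relation,
\begin{equation}\label{eq:linear}
c_1c_{-1}\,\hat f_{1T}^\perp=c_1^2\,\hat h_1-c_{-1}^2\,\hat h_{1T}^\perp\,.
\end{equation}
If also $\kappa_2=0$, then $\psi_2=0$ and $c_1=\xb c_{-1}$, so that
\begin{equation}\label{eq:dirac}
h_1=\frac{2}{1-x}\,f_{1T}^\perp\,,\qquad h_{1L}^\perp=h_{1T}^\perp=0\,.
\end{equation}
These last relations do not involve $M_X$ and hold after the spectral integration too.

Positivity and Eqs.~\eqref{eq:sum}--\eqref{eq:dirac} do not rely on exponentiation. They remain true if $e^{i\chi}$ is replaced by another complex function of $r$, as happens when crossed ladders are weighted as in Ref.~\cite{GS}.

\subsection{Closed form for Coulomb exchange}

For a pointlike spectator and a gluon of mass $\mu$, one has $V_f=\alpha_se^{-\mu\sqrt{z^2+r^2}}/\sqrt{z^2+r^2}$. Then $\omega=0$ and $\chi^{[+,+]}=3\alpha_sK_0(\mu r)$. As $\mu\to0$, the divergent part of $\chi$ is a constant, which cancels in Eq.~\eqref{eq:overlap}. Once it is removed, dominated convergence allows us to set
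\begin{equation}
e^{i\chi}=(Lr/2)^{-2i\nu},\qquad \nu^{[\pm,\pm]}=\pm\tfrac32\alpha_s\,,\qquad \nu^{[\pm,\mp]}=\pm\tfrac56\alpha_s\,,
\end{equation}
where the $d$-type value is for $V_d=V_f$.

Each wave in Eq.~\eqref{eq:tree} is a combination of terms $k^j/(k^2+L^2)^n$, with $j=|\ell|$ and $n=1,2$. We multiply Eq.~\eqref{eq:hankel} by the phase and invert it with formula 6.576.3 of Ref.~\cite{GR},
\[
\int_0^\infty\!dr\,r^{\beta}K_q(Lr)J_j(kr)=\frac{2^{\beta-1}k^j\,\Gamma(a_+)\Gamma(a_-)}{L^{j+\beta+1}\,j!}\;{}_2F_1\Big(a_+,a_-;j+1;-\frac{k^2}{L^2}\Big),
\]
valid when $a_\pm=\frac12(j+\beta+1\pm q)$ have positive real parts. In our case $\beta=n-2i\nu$ and $q=j-n+1$, so $a_+=j+1-i\nu$ and $a_-=n-i\nu$. Let $\zeta=k^2/(k^2+L^2)$. After Pfaff's transformation, the effect of rescattering is to multiply $k^j/(k^2+L^2)^n$ by $\Gamma(1-i\nu)^2(1-\zeta)^{-i\nu}F_{jn}$, where
\begin{equation}\label{eq:F}
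F_{jn}=\frac{(1-i\nu)_j\,(1-i\nu)_{n-1}}{j!\,(n-1)!}\;{}_2F_1(i\nu,\,n-i\nu;\,j+1;\,\zeta)
\end{equation}
and $(a)_j$ is the Pochhammer symbol. Since $|\Gamma(1-i\nu)|^2=\pi\nu/\sinh\pi\nu$, the waves are, up to a common phase,
\begin{equation}\label{eq:waves}
\begin{gathered}
\big(\psi_{\pm1},\ \psi_0,\ \psi_2\big)=\frac{\pi\nu}{\sinh\pi\nu}\;\frac{\big(c_{\pm1}kF_{12},\ H,\ c_2k^2F_{22}\big)}{(k^2+L^2)^2}\,,\\
H=(c_0-c_2L^2)F_{02}+c_2(k^2+L^2)F_{01}\,.
\end{gathered}
\end{equation}
Equation~\eqref{eq:overlap} now gives all eight TMDs. With ${\cal W}=N(\pi\nu/\sinh\pi\nu)^2/(k^2+L^2)^4$, the $T$-odd ones are
\begin{equation}\label{eq:closed}
\boxed{\;
\begin{aligned}
f_{1T}^\perp&=2M\,{\cal W}\,\im\big[F_{12}\,(c_1H+c_{-1}c_2k^2F_{22})^*\big],\\
h_1&=4M\,{\cal W}\,c_{-1}\im\big[F_{12}H^*\big],\\
h_{1L}^\perp&=4M^2\,{\cal W}\,c_2\im\big[F_{22}H^*\big],\\
h_{1T}^\perp&=8M^3\,{\cal W}\,c_1c_2\im\big[F_{22}F_{12}^*\big].
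\end{aligned}\;}
\end{equation}

\subsection{One-gluon limit and effect of the higher orders}

\paragraph{First order.}
For $\kappa_2=\omega=0$ and $\chi=\int\frac{d^2\boldsymbol l}{(2\pi)^2}e^{i\boldsymbol l\cdot\boldsymbol r}\tilde\chi(l)$, the term linear in $\chi$ is
\[
f_{1T}^\perp=-\frac{2MN\,x\xb\,m\,\kappa_1^2}{(k^2+L^2)^2}\int\!\frac{d^2\boldsymbol l}{(2\pi)^2}\,\frac{\boldsymbol l\cdot\pT}{k^2}\,\frac{\tilde\chi(l)}{[(\pT+\boldsymbol l)^2+L^2]^2}\,.
\]
The dipolar exchange of Ref.~\cite{BCR24} corresponds to $\tilde\chi=\frac32g_s\kappa_1\xb^2/(l^2+L^2)^2$. With this kernel, and the overall color factor $8$ used there, we recover its Eqs.~(32) and (33). Our linearity~\eqref{eq:dirac} agrees with its Eq.~(42), except that we find the factor $M_X-\xb M$ where the first arXiv version has $M-\xb M_X$.

The quark target gives a second check. It has $M_X=M$, $L=xM$, $\kappa_2=0$, simple poles ($n=1$) in Eq.~\eqref{eq:tree}, $N\kappa_1^2\to4g_s^2/[3(2\pi)^3x]$ and $\nu=3\alpha_s/4$. Let ${\cal L}=-\ln(1-\zeta)$. The series~\eqref{eq:F} gives $\im(F_{11}F_{01}^*)=-\nu{\cal L}/\zeta+O(\nu^3)$, so that at lowest order
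\[
f_{1T}^\perp=\frac{\xb}{2}\,h_1=\frac{g_s^4}{(2\pi)^4}\,\frac{x\xb M^2\,{\cal L}}{k^2(k^2+x^2M^2)}\,.
\]
This is the result of Ref.~\cite{MMG}, in both sign and normalization.

\paragraph{Size of the corrections.}
Take Coulomb exchange and $\kappa_2=0$. Since $\im(F_{12}F_{02}^*)=-\nu/(1-\zeta)+O(\nu^3)$, we can write
\begin{equation}
f_{1T}^\perp=\frac{\xb}{2}\,h_1=\frac{2\nu MN\,x\xb\,m\,\kappa_1^2}{L^2(k^2+L^2)^3}\,R\,,\qquad
R=-\frac{1-\zeta}{\nu}\Big(\frac{\pi\nu}{\sinh\pi\nu}\Big)^2\im(F_{12}F_{02}^*)\,,
\end{equation}
where $R$ is the ratio to the one-gluon result. At $k=0$ one has $F_{02}=1-i\nu$ and $F_{12}=(1-i\nu)^2$, so
\begin{equation}\label{eq:R0}
R\big|_{k=0}=(1+\nu^2)\Big(\frac{\pi\nu}{\sinh\pi\nu}\Big)^2 .
\end{equation}
This ratio does not depend on $x$, $M_X$ or the fitted parameters. For $\alpha_s=1/3$, close to the value at the model scale of $1.64$~GeV, it is $0.58$ for the $f$-type link and $0.84$ for the $d$-type link with $V_d=V_f$. The ratio of $d$-type to $f$-type functions at $k=0$ thus rises from $5/9$ to $0.80$. The poles of Eq.~\eqref{eq:R0} at $\nu=\pm i$ also show that the $f$-type expansion in the number of gluons diverges there for $\alpha_s>2/3$.

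\paragraph{First moments.}
Despite these large corrections, the moments $F^{(1)}=\int d^2\pT\,(k^2/2M^2)F$ of the Sivers and linearity functions are exactly linear in the phase. This holds for the full vertex whenever $\omega=0$ and $r\chi'(r)$ is bounded. To see it, note that the Hankel transforms of $k\psi_{\pm1}$ of orders $0$ and $2$ are $(\partial_r+1/r)(e^{i\chi}\tilde\varphi_{\pm1})$ and $-(\partial_r-1/r)(e^{i\chi}\tilde\varphi_{\pm1})$. Both are square integrable. When Parseval's identity is applied to Eq.~\eqref{eq:overlap}, the phases cancel and only the term with $i\chi'$ has an imaginary part. Therefore
\begin{equation}
f_{1T}^{\perp(1)}=\frac{2\pi N}{M}\int_0^\infty\!dr\,r\chi'\,(\tilde\varphi_1\tilde\varphi_0-\tilde\varphi_{-1}\tilde\varphi_2)\,,\qquad
h_1^{(1)}=\frac{4\pi N}{M}\int_0^\infty\!dr\,r\chi'\,\tilde\varphi_{-1}\tilde\varphi_0\,.
\end{equation}
These are lensing relations of the type introduced by Burkardt~\cite{Burkardt}. For Coulomb exchange $r\chi'=-2\nu$. Using $\int_0^\infty dr\,rK_0^2=1/(2L^2)$ and $\int_0^\infty dr\,r^2K_0K_1=1/(2L^3)$, we obtain
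\begin{equation}\label{eq:moments}
f_{1T}^{\perp(1)}=\frac{\pi\nu N}{2ML^4}\,x\kappa\,(mc_1+c_2L^2)\,,\qquad
h_1^{(1)}=-\frac{\pi\nu N}{ML^4}\,c_{-1}(c_0+c_2L^2)\,.
\end{equation}

This provides a test of the closed form at the level of three exchanged gluons. Expanding Eq.~\eqref{eq:F} gives
\[
R=1+\nu^2\Big[2\,{\rm Li}_2(\zeta)-\frac{\pi^2}{3}+\frac{{\cal L}-(1-\zeta){\cal L}^2}{\zeta}\Big]+O(\nu^4)\,.
\]
The first moment averages $R$ with weight $2\zeta\,d\zeta$ on $[0,1]$. The bracket averages to $(\frac{\pi^2}{3}-\frac32)-\frac{\pi^2}{3}+2-\frac12=0$, as Eq.~\eqref{eq:moments} requires.

\paragraph{Small $x$.}
Reference~\cite{BCR22} observed that the $T$-odd effects fade at small $x$, and cautioned that the full vertex might change this. For Coulomb exchange the question can be answered to all orders. As $x\to0$ at fixed $k$ and $M_X$, we have $c_{\pm1}\to\kappa_1$, $c_0\to0$ and $L\to\Lambda_X$. Each $xF$ therefore has a limit independent of $M_X$.

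Suppose that $Z=\int dM_X\,\rho$ is finite, as it is for the central fit of Ref.~\cite{BCRT}, where $\rho\sim M_X^{-1.2}$. For $x\le\frac12$ we have $L^2\ge\Lambda_X^2/2$ and $xM_X^2\le L^2+M^2$. Hence $c_{\pm1}/L$ and $c_0/L^2$ are bounded, and $\zeta$ stays away from $1$. So $xF$ is bounded uniformly in $M_X$, and the limit commutes with the spectral integral.

For $\kappa_2=0$, $H$ tends to zero and all $T$-odd asymmetries vanish in the limit. For the full vertex, $H|_{k=0}\to i\nu c_2\Lambda_X^2$, and Eq.~\eqref{eq:closed} gives, after the spectral integration,
\begin{equation}
\lim_{x\to0}\,xf_{1T}^\perp\big|_{k=0}=-\frac{Z\kappa_1\kappa_2}{(2\pi)^3\Lambda_X^6}\,\nu(1-\nu^2)\Big(\frac{\pi\nu}{\sinh\pi\nu}\Big)^2 .
\end{equation}
For $\kappa_1\kappa_2\ne0$ and $0<|\nu|<1$, the Sivers function of the model thus grows like $1/x$, as $f_1$ does. The limiting function has zero first moment, because of the factor $x$ in Eq.~\eqref{eq:moments}. It must therefore change sign as a function of $k$.

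\section{Conclusions and prospects}

We have extended the spectator-model calculation of leading-twist gluon TMDs from one exchanged gluon to any number, for $f$-type and $d$-type links and with the full vertex. The resulting set respects positivity and time reversal, and needs no new fit of the collinear densities. For Coulomb exchange it is known in closed form. In that case the higher orders substantially reshape the Sivers and linearity functions while preserving their first moments.

These are model results. Excitation of the spectator, real gluon radiation, and TMD and small-$x$ evolution are not included, nor are links containing Wilson loops. A natural next step is to use Eq.~\eqref{eq:master} as the initial condition for evolution and to compute single-spin asymmetries for the Electron-Ion Collider and for polarized hadron collisions.

\end{document}
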